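\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\fbf}{\mathbf{f}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\vol}{\mathrm{vol}}

\title[Counting birational models of Beauville-Mukai systems]{Counting birational models of Beauville-Mukai systems: arbitrary rank, genus and Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

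\begin{document}

\begin{abstract}
We count the hyperk\"ahler manifolds birational to a smooth Beauville-Mukai system $M(0,n,s)$ on a K3 surface of Picard rank one and degree $2d$, for all $d$, $n$ and $s$. We give an exact formula, an asymptotic formula that is uniform in the three parameters, and the second term of the asymptotics for almost all $s$. Five families of rank one have at most two models. For every other system the number of models has order $dn^3\log(2dn)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $(S,H)$ be a polarized K3 surface of degree $H^2=2d$ whose Picard group is generated by $H$. For coprime integers $n\geq1$ and $s$, the \emph{Beauville-Mukai system} $M(0,n,s)$ parametrizes stable one-dimensional sheaves with Fitting support in $|nH|$ and Euler characteristic $s$. It is a hyperk\"ahler manifold of dimension $2dn^2+2$ with a Lagrangian fibration over $|nH|$ \cite{Muk84,Bea91}, and $n$ is called its rank. Let $N=N(d,n,s)$ be the number of isomorphism classes of hyperk\"ahler manifolds birational to $M(0,n,s)$. Tensoring by $H$ shows that $N$ depends on $s$ only modulo $2dn$.

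Earlier computations concern $s=-1$, where the system is birational to a Hilbert scheme of points. In rank one $N(d,1,-1)=2$ \cite{BM14a,ADM16,Bay18}. Hellmann \cite{Hel22} proved that $N(1,2,-1)=5$, and Qin and Sawon \cite{QS1} that $N(1,3,-1)=11$. In rank two Qin and Sawon also obtained the bound $N(d,2,-1)=O(d^{3/2})$ and the following values.

\begin{thm}\cite{QS2}\label{QS}
For $d=1,\dots,6$ one has $N(d,2,-1)=5,7,10,12,15,17$, respectively.
\end{thm}

We remove the restrictions on all three parameters. Put $m=dn^2$, and write in lowest terms, with positive denominators,
\[
\frac{s}{2n}=\frac{\sigma}{\nu},\qquad \frac{s}{2dn}=\frac pq .
\]
Let $h=\gcd(d,\sigma)$, and set
\[
\varepsilon=\begin{cases}2&\text{if $h\in\{1,d\}$ and $p\sigma\equiv\pm1\pmod q$,}\\ 1&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{exact}
Let $W$ be the number of $(r,b,c)\in\Z^3$ with $r\geq1$, $\gcd(r,nc-sb)=1$ and
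\[
-m<2dnb-rs\leq m,\qquad -1\leq db^2-rc<\frac{(2dnb-rs)^2}{4m}.
\]
Then $N(d,n,s)=\lceil (W+1)/\varepsilon\rceil$.
\end{thm}

Our main result evaluates this count. Let $\delta=\gcd(\sigma,q)$, let $u$ be an inverse of $\sigma/\delta$ modulo $q/\delta$, and put
\[
\alpha=\frac pq,\qquad \alpha'=\frac{u}{q/\delta},\qquad E=\gcd(4d,s^2),\qquad R=\frac{m}{\sqrt E}.
\]
For $x\in\R/\Z$ let $\ell(x)=\log\min(R,|2\sin\pi x|^{-1})$, with $\ell(0)=\log R$. Define
\[
P_1(x)=\ell(2x)-2\ell(x),\qquad P_2(x)=\ell(x),\qquad P_e(x)=0\quad(e\geq3),
\]
and
\[
\Delta=2\log R+P_n(\alpha)+P_{n\delta}(\alpha').
\]
For $n\geq3$ this is simply $\Delta=\log(d^2n^4/E)$.

\begin{thm}\label{main}
The following hold with absolute implied constants.
\begin{enumerate}
\item For all $d$, $n$ and $s$,
\[
N(d,n,s)=\frac{dn^3}{2\pi^2\varepsilon}\bigl(\Delta+O(1)\bigr).
\]
\item Let $C=2\gamma-2\zeta'(2)/\zeta(2)-5/3=0.627\ldots$, where $\gamma$ is Euler's constant. For all but $O((dn)^{39/40})$ of the $2d\varphi(n)$ classes $s$ modulo $2dn$ that are prime to $n$,
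\[
N(d,n,s)=\frac{dn^3}{2\pi^2}\bigl(\Delta+C+O((dn)^{-1/40})\bigr).
\]
\end{enumerate}
\end{thm}

The term $O(1)$ in (1) cannot be replaced by a constant plus $o(1)$; see Remark~\ref{sharp}. In rank one the terms of $\Delta$ can cancel, and we determine exactly when they do.

\begin{thm}\label{gap}
One has $N=1$ if and only if $n=1$ and $s\equiv0\pmod{2d}$. One has $N\leq2$ if and only if $n=1$ and $s\equiv0,\pm1,\pm2\pmod{2d}$. In all other cases
\[
\frac{dn^3}{4\pi^2}\bigl(\log(dn^4)-O(1)\bigr)\leq N\leq\frac{2dn^3}{\pi^2}\bigl(\log(dn^2)+O(1)\bigr).
\]
The lower bound is attained for infinitely many $d$ in each rank, and the upper bound for infinitely many $d$ in rank one.
\end{thm}

For example, consider the compactified Jacobians of the genus $g$ curves in $|H|$. Those of degrees $g-3,\dots,g+1$ modulo $2g-2$ have at most two models. Every other one has at least $(\frac{1}{4\pi^2}+o(1))g\log g$ models. In rank two our results take the following form.

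\begin{thm}\label{two}
\begin{enumerate}
\item For every $d\geq1$,
\begin{align*}
N(d,2,-1)&=2+\#\{(r,j)\in\Z_{>0}^2\mid rj\leq d+1,\ \gcd(r,2j-1)=1\}\\
&=\frac{8}{\pi^2}\,d\log d+O(d).
\end{align*}
\item As $d\to\infty$ with $s$ odd and arbitrary, the set of limit points of
\[
\frac{\pi^2N(d,2,s)}{d\log d}
\]
is $\{2\}\cup[4,12]$.
\item Let $s$ be uniformly distributed in $(\Z/4d\Z)^\times$. As $d\to\infty$,
\[
\frac{\pi^2}{4d}N(d,2,s)-2\log(4d)-C
\]
converges in distribution to $-\log|4\sin(\pi U)\sin(\pi U')|$, where $U$ and $U'$ are independent and uniform on $[0,1]$.
\end{enumerate}
\end{thm}

Part (1) continues the list of Theorem~\ref{QS} as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$d$&1&2&3&4&5&6&7&8&9&10&11&12\\
\hline
$N(d,2,-1)$&5&7&10&12&15&17&21&24&28&30&35&37\\
\hline
\end{tabular}
\end{center}

Section 2 recalls how birational models correspond to chambers. Section 3 turns the walls into primitive lattice points and proves Theorem~\ref{exact}. Sections 4 and 5 count the walls near the ends and in the middle of the positive cone, and prove Theorem~\ref{main}. Sections 6 and 7 deduce Theorems~\ref{gap} and \ref{two}.

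\subsection*{Relations to previous work}
The geometric input is the description of the walls by Bayer and Macr\`i \cite{BM14b}, together with the Torelli and monodromy theorems of Verbitsky and Markman \cite{Mar11}. Qin and Sawon \cite{QS2} replaced Pell's equations by inequalities that list the walls for $M(0,2,-1)$. In \cite{QS3} they treated in a similar way Hilbert schemes with a rational Lagrangian fibration. Working inwards from the two ends of the movable cone is an idea of \cite{Hel22}, developed in \cite{QS1,QS2}. We apply it to the positive cone, where it becomes Dirichlet's hyperbola method. Proposition~\ref{symmetry} is a lattice computation of the kind made for Hilbert schemes by Beri and Cattaneo \cite{BC22}. Birational maps between rank one systems with different $s$ are studied in \cite{ADM16,MM24}.

Unlike \cite{Hel22,QS1,QS2}, we do not describe the exceptional loci of the flops. We do not treat singular or twisted systems, and we do not compute the second term for the classes $s$ excluded in Theorem~\ref{main}(2).

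\subsection*{Notation and convention}
We work over $\mathbb C$, and hyperk\"ahler manifolds are projective. The distance from $x$ to $\Z$ is $\|x\|$, and $\mu$ is the M\"obius function. The constants implied by $O$ and $\ll$ are absolute. We put $V=dn^3$.

\section{Preliminaries}
\subsection{Walls, chambers and birational models}
Let $\Lambda=\Z^3$ be the algebraic Mukai lattice of $S$, with $(r,b,c)^2=2db^2-2rc$. Put $\vbf=(0,n,s)$ and $M=M(0,n,s)$, so that $\vbf^2=2m$. By \cite{Yos01}, $M$ is deformation equivalent to $S^{[m+1]}$, and the Hodge lattice $H^2(M,\Z)$ is the orthogonal complement of $\vbf$ in $H^*(S,\Z)$. In particular $\NS(M)=\vbf^\perp\cap\Lambda$ has rank two.

A \emph{wall} is a ray in the open positive cone $\Pos\subset\NS(M)_\R$ that is orthogonal to a nonzero $\abf\in\Lambda$ with
\[
\abf^2\geq-2\qquad\text{and}\qquad|(\abf,\vbf)|\leq m.
\]
The \emph{chambers} are the components of the complement of the walls. Let $\Gamma$ be the group of monodromy operators on $H^2(M,\Z)$ that preserve the Hodge structure. We use the following results.
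\begin{enumerate}
\item[(a)] The interior of the movable cone is a union of chambers and of the walls between them. These chambers are exactly the cones $\phi^*\Amp(M')$, for $\phi\colon M\dashrightarrow M'$ a birational map to a hyperk\"ahler manifold \cite[Theorems 1.2 and 12.1]{BM14b}; see also \cite{BHT15}.
\item[(b)] The group $\Gamma$ consists of the orientation preserving Hodge isometries that extend to isometries of $H^*(S,\Z)$ sending $\vbf$ to $\pm\vbf$ \cite[Theorem 9.1 and Lemma 9.2]{Mar11}. The $\Gamma$-translates of the movable cone cover $\Pos$ \cite[Lemma 6.22]{Mar11}.
\item[(c)] A birational map of hyperk\"ahler manifolds induces a parallel transport Hodge isometry on $H^2$. A parallel transport Hodge isometry that sends an ample class to an ample class is induced by an isomorphism \cite[Theorem 1.3 and Section 3]{Mar11}.
\end{enumerate}

\begin{lem}\label{orbits}
$N$ is the number of $\Gamma$-orbits of chambers.
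\end{lem}
\begin{proof}
By (b), $\Gamma$ permutes the chambers. By (a) and (b), each orbit contains a chamber $\phi^*\Amp(M')$. Suppose that $G\in\Gamma$ sends $\phi_1^*\Amp(M_1)$ to $\phi_2^*\Amp(M_2)$. Then $(\phi_2^*)^{-1}G\phi_1^*$ is induced by an isomorphism, by (c). Conversely, an isomorphism $M_1\cong M_2$ gives a birational self-map of $M$ whose action on $H^2$ carries one chamber to the other.
\end{proof}

\subsection{Numerical invariants}
Let $\iota=\gcd(2,s)$. As $\gcd(n,s)=1$, the definitions give
\begin{gather*}
s=\iota\sigma,\qquad 2n=\iota\nu,\qquad \sigma=hp,\qquad d\nu=hq,\\
\delta=\gcd(h,d/h),\qquad E=\gcd(4dn,s^2)=\iota^2h\delta.
\end{gather*}
Hence $\delta^2\leq E\leq4d$ and $\frac12\leq R\leq m$, and $\varepsilon=2$ implies $\delta=1$. The two isotropic lines of $\NS(M)$ are generated by the primitive vectors
\[
\fbf=(0,0,1)\qquad\text{and}\qquad\fbf'=(q\nu,p\nu,p\sigma).
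\]

\section{The exact count}
\subsection{Walls as lattice points}
Let $L=\Lambda/\Z\vbf$. The map $(r,b,c)\mapsto(r,k)$, with $k=nc-sb$, identifies $L$ with $\Z^2$. The linear form
\begin{equation}\label{rprime}
r'=\frac{4dnk+s^2r}{E}=\frac{\nu}{n}\cdot\frac{q}{\delta}\,k+p\,\frac{\sigma}{\delta}\,r
\end{equation}
on $L$ is integral and primitive. For $\lambda\in L$ with lift $\abf=(r,b,c)$ we have $(\abf,\vbf)=2dnb-rs$, and a direct computation gives
\begin{equation}\label{Q}
Q(\lambda):=(\abf,\vbf)^2-\abf^2\vbf^2=Err'.
\end{equation}
Define a homomorphism $\psi\colon L\to\R/\Z$ by $\psi(\lambda)=(\abf,\vbf)/2m$. Then $t(\lambda):=2m\|\psi(\lambda)\|$ is the least value of $|(\abf,\vbf)|$ among the lifts of $\lambda$.

\begin{defn}
A point $\lambda\in L$ is \emph{admissible} if $r>0$, $r'>0$ and $Q(\lambda)\leq t(\lambda)^2+4m$.
\end{defn}

\begin{prop}\label{walls}
The walls correspond bijectively to the primitive admissible points. Their number is the integer $W$ of Theorem~\ref{exact}, and it is finite.
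\end{prop}
\begin{proof}
Let $\abf$ be a lift of $\lambda\neq0$. The line $\abf^\perp\subset\NS(M)_\R$ determines, and is determined by, the line $\R\lambda$. The projection of $\abf$ to $\vbf^\perp$ has square $-Q(\lambda)/2m$, so $\abf^\perp$ meets $\Pos$ exactly when $Q(\lambda)>0$. If $|(\abf,\vbf)|\leq m$, then $|(\abf,\vbf)|=t(\lambda)$, and $\abf^2\geq-2$ is equivalent to $Q(\lambda)\leq t(\lambda)^2+4m$. Thus the walls correspond to the lines that contain an admissible point.

If $j\lambda$ is admissible for an integer $j\geq1$, then so is $\lambda$, because $Q(j\lambda)=j^2Q(\lambda)$ and $t(j\lambda)\leq jt(\lambda)$. This gives the bijection. Taking the unique lift with $-m<(\abf,\vbf)\leq m$ gives the triples of Theorem~\ref{exact}. Finally, admissible points satisfy $rr'\leq m^2+4m$.
\end{proof}

\subsection{The symmetry of the positive cone}
\begin{prop}\label{symmetry}
Some element of $\Gamma$ exchanges the two boundary rays of $\Pos$ if and only if $\varepsilon=2$.
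\end{prop}
\begin{proof}
The transcendental lattice of $S$ has odd rank, so its only Hodge isometries are $\pm1$ \cite[Corollary 3.3.5]{Huy16}. Hence an isometry of $\Lambda$ extends to a Hodge isometry of $H^*(S,\Z)$ exactly when it acts by $\pm1$ on $\Lambda^*/\Lambda\cong\Z/2d\Z$. Also, $-1$ reverses the orientation of $H^2(M,\Z)$. By (b), the required element therefore exists exactly when, for some $\eta=\pm1$, the rational isometry
\[
G\colon\quad\fbf\mapsto\fbf',\quad\fbf'\mapsto\fbf,\quad\vbf\mapsto\eta\vbf
\]
preserves $\Lambda$ and acts by $\pm1$ on $\Lambda^*/\Lambda$.

Put $w=(\eta-p\sigma)/q$. Expressing the standard basis in terms of $\fbf,\fbf',\vbf$, we find
\[
G(1,0,0)=(p\sigma,\,-pw,\,w^2d/h),\qquad G(0,1,0)=(-2dp\nu,\ \eta-2p\sigma,\ 2dpw).
\]
As $\gcd(p,q)=1$, the map $G$ preserves $\Lambda$ if and only if $w\in\Z$, that is, $p\sigma\equiv\eta\pmod q$.

Assume this. Then $G$ multiplies the generator $(0,\frac1{2d},0)$ of $\Lambda^*/\Lambda$ by $\eta-2p\sigma$. This is $\pm1$ modulo $2d$ if and only if $p\sigma\equiv0$ or $p\sigma\equiv\eta$ modulo $d$. We know that $p\sigma\equiv0\pmod h$ and $p\sigma\equiv\eta\pmod{d/h}$. So the first case occurs exactly when $h=d$, and the second exactly when $h=1$.
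\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
There are $W+1$ chambers, arranged in a row. An element of $\Gamma$ that preserves both boundary rays fixes $\fbf$ and $\fbf'$, so it fixes each chamber. An element that exchanges the rays reverses the row. The theorem follows from Lemma~\ref{orbits} and Proposition~\ref{symmetry}.
\end{proof}

If $\varepsilon=2$, then $G$ preserves $Q$ and $t$, and it exchanges the primitive forms $r$ and $r'$ up to a common sign. At most one primitive admissible point has $r=r'$. Hence
\begin{equation}\label{half}
N=1+\#\{\text{primitive admissible points with }r<r'\}\qquad\text{if }\varepsilon=2.
\end{equation}

\section{Walls near the ends of the cone}
We embed $L$ in $\R^2$ by the coordinates $X=r/R$ and $Y=r'/R$. By \eqref{rprime} its covolume is $4dn/(ER^2)=4/V$. By \eqref{Q}, a point is admissible exactly when
\begin{equation}\label{adm}
X>0,\qquad Y>0,\qquad XY\leq4\|\psi\|^2+4/m.
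\end{equation}
In particular $XY\leq5$ at admissible points.

\subsection{Two lemmas}
The first lemma lets us treat the two ends together.

\begin{lem}\label{ends}
Let $(\rho,e,\beta)$ be either $(r,n,\alpha)$ or $(r',n\delta,\alpha')$. Then $e\psi=-\beta\rho$, the group $\psi(\ker\rho)$ has order $e$, and $eR\leq V$.
\end{lem}
\begin{proof}
We have $n\psi=b-\alpha r=-\alpha r$ in $\R/\Z$. By \eqref{rprime}, $ur'\equiv pr\pmod{q/\delta}$, which gives $n\delta\psi=-\alpha'r'$.

A point of $\ker\rho$ is killed by $\psi$ exactly when it lifts to $\vbf^\perp$. Such a lift is isotropic by \eqref{Q}, so it is a multiple of $\fbf$ if $\rho=r$, and of $\fbf'$ if $\rho=r'$. In the coordinates $(r,k)$, the images of $\fbf$ and $\fbf'$ are $n\cdot(0,1)$ and $n\delta\cdot(4dn/E,-s^2/E)$. This gives the orders. The last claim follows from $\delta\leq\sqrt E$.
\end{proof}

The multiples of a very short vector of $L$ would spoil M\"obius inversion. The second lemma removes them.

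\begin{lem}\label{line}
Let $B\subset\R^2$ be a closed rectangle centred at $0$, of area $|B|$. There is a line $l_B$ through $0$ such that, for each $g\geq1$, the number of points of $gL\cap B$ outside $l_B$ is $O(V|B|/g^2)$. In particular, $B$ contains $O(V|B|+1)$ primitive points.
\end{lem}
\begin{proof}
Let $\lambda_1$ be a shortest nonzero vector of $L$ for the norm with unit ball $B$, and put $l_B=\R\lambda_1$. If $gL\cap B$ has a point outside $l_B$, then it also contains $g\lambda_1$, so its convex hull is two-dimensional. By Pick's formula, its cardinality is then at most a constant times $|B|$ divided by the covolume $4g^2/V$.
\end{proof}

\subsection{Counting by rows}
Fix one of the triples $(\rho,e,\beta)$. For $y>0$ and $x\in\R/\Z$ put
\[
\Ccal(y,x)=\sum_{1\leq i\leq y}\frac{\cos2\pi ix}{i}.
\]
For $T\geq1$ define
\begin{equation}\label{Sigma}
\Sigma(T)=\frac1{12}\sum_{g\geq1}\frac{\mu(g)}{g^2}\,\Ccal\Bigl(\frac R{gT},0\Bigr)
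+\frac1{\pi^2}\sum_{\substack{g,j\geq1\\ e\mid gj}}\frac{\mu(g)(-1)^j}{(gj)^2}\,\Ccal\Bigl(\frac R{gT},\frac{gj}{e}\beta\Bigr).
\end{equation}

\begin{prop}\label{rows}
The number of primitive admissible points with $\rho\leq R/T$ is
\[
V\Bigl(\Sigma(T)+O\Bigl(\frac{\log2T}{T}+\frac{\log2m}{m}\Bigr)\Bigr).
\]
\end{prop}
\begin{proof}
The condition \eqref{adm} is symmetric in $X$ and $Y$, so we may name the coordinates so that $X=\rho/R$. Consider the row $\{\rho=i\}\subset L$, where $i\geq1$. Along it, $Y$ runs through an arithmetic progression of difference $4R/V$. By Lemma~\ref{ends}, $\psi$ runs cyclically through the $e$ solutions $z\in\R/\Z$ of $ez=-\beta i$. For $\lambda$ in the row, $g\lambda$ is admissible exactly when
\[
0<Y(\lambda)\leq\frac{4R}{g^2i}\Bigl(\|g\psi(\lambda)\|^2+\frac1m\Bigr).
\]
Counting each value of $\psi$ separately, the number of such $\lambda$ is
\begin{equation}\label{row}
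\frac{V}{g^2i}\Bigl(F_g(i)+\frac1m\Bigr)+O(e),\qquad\text{where }F_g(i)=\frac1e\sum_{ez=-\beta i}\|gz\|^2.
\end{equation}

Divide the range $0<X\leq1/T$ into the strips $x/2<X\leq x$, with $x=2^{-a}/T$ and $a\geq0$. Only the $O(\log2m)$ strips with $xR\geq1$ meet $L$. The admissible points of such a strip lie in the rectangle $B=[-x,x]\times[-10/x,10/x]$, of area $40$. Let $A_g$ be the number of admissible points of $gL$ in the strip and outside $l_B$. By M\"obius inversion, the strip contains $\sum_g\mu(g)A_g+O(1)$ primitive admissible points. Put
\[
A_g^*=\frac V{g^2}\sum_{xR/2<gi\leq xR}\frac{F_g(i)+1/m}{i}.
\]
At most $xR/g$ rows occur in this sum, and $l_B$ meets each of them at most once. So \eqref{row} gives $A_g-A_g^*\ll exR/g\leq Vx/g$. On the other hand $A_g^*\ll V/g^2$, and $A_g\ll V/g^2$ by Lemma~\ref{line}. Therefore
\[
\sum_g|A_g-A_g^*|\ll V\sum_g\min\Bigl(\frac xg,\frac1{g^2}\Bigr)\ll Vx\log\frac2x.
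\]
Summed over the strips, this is $O(VT^{-1}\log2T)$. The terms $1/m$ and the errors $O(1)$ contribute $O(Vm^{-1}\log2m)$ in total. The remaining main term is
\[
V\sum_g\frac{\mu(g)}{g^2}\sum_{i\leq R/gT}\frac{F_g(i)}{i}.
\]
The Fourier series $\|z\|^2=\frac1{12}+\frac1{\pi^2}\sum_{j\geq1}(-1)^jj^{-2}\cos2\pi jz$ gives
\[
F_g(i)=\frac1{12}+\frac1{\pi^2}\sum_{j\geq1,\ e\mid gj}\frac{(-1)^j}{j^2}\cos\Bigl(2\pi i\,\frac{gj}{e}\beta\Bigr).
\]
Hence the main term equals $V\Sigma(T)$.
\end{proof}

\subsection{The uniform formula}
Since $(-1)^j$ equals $-1$ for odd $j$ and $-1+2$ for even $j$, M\"obius inversion gives
\[
\sum_{gj=J}\mu(g)(-1)^j=\begin{cases}-1&\text{if }J=1,\\ 2&\text{if }J=2,\\ 0&\text{if }J\geq3.\end{cases}
\]
Consequently
\begin{equation}\label{collapse}
\frac1{\pi^2}\sum_{\substack{g,j\geq1\\ e\mid gj}}\frac{\mu(g)(-1)^j}{(gj)^2}\,\ell\Bigl(\frac{gj}{e}\beta\Bigr)=\frac{P_e(\beta)}{2\pi^2}.
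\end{equation}
This identity is the reason why ranks one and two behave differently from all others. We also need three standard estimates, which follow by partial summation:
\begin{align}
\Ccal(y,x)&=\log\min(y,\|x\|^{-1})+O(1)&&(y\geq\tfrac12),\label{C1}\\
\Ccal(y,x)&=-\log|2\sin\pi x|+O\bigl((y\|x\|)^{-1}\bigr)&&(y>0,\ x\neq0),\label{C2}\\
\Ccal(y,0)&=\log y+\gamma+O(y^{-1/2})&&(y>0).\label{C3}
\end{align}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We have $\Ccal(R/g,x)=\Ccal(R,x)+O(\log2g)$, and by \eqref{C1} this is $\ell(x)+O(\log2g)$. Insert this in \eqref{Sigma} and use \eqref{collapse}. We obtain
\[
\Sigma(1)=\frac{\log R+P_e(\beta)}{2\pi^2}+O(1).
\]
Now apply Proposition~\ref{rows} with $T=1$ at both ends. The points counted twice have $X,Y\leq1$, and those not counted have $1<X,Y\leq5$. By Lemma~\ref{line} there are $O(V)$ primitive points of these two kinds. Thus $W=\frac V{2\pi^2}(\Delta+O(1))$, and $N=W/\varepsilon+O(1)$ by Theorem~\ref{exact}.
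\end{proof}

\section{Walls in the middle of the cone}
Add the coordinate $Z=(\abf,\vbf)/m$ to $X$ and $Y$. This embeds $\Lambda$ in $\R^3$ with $\vbf=(0,0,2)$ and covolume $8/V$, and $\psi=Z/2$ modulo $\Z$. Let $\kappa$ be the least value of $\max_i|\xi_i|$ over the nonzero linear forms $\xi_1X+\xi_2Y+\xi_3Z$ that take integer values on $\Lambda$. The form $r=RX$ shows that $\kappa\leq R\leq m$.

\begin{prop}\label{second}
Suppose that $\kappa\geq2$, and put $\Ecal=\kappa^{-1/3}\log^2(2m)$. Then
\[
W=\frac V{2\pi^2}\bigl(\Delta+C+O(\Ecal)\bigr).
\]
\end{prop}
\begin{proof}
Take $T=\kappa^{1/3}$.

\emph{The ends.} Suppose that $e\mid gj$ and $gj\leq\kappa$. Let $x$ be the representative of $(gj/e)\beta$ in $[-\frac12,\frac12]$. By Lemma~\ref{ends}, the form $\frac{gj}{2}Z+x\rho$ takes integer values on $\Lambda$. As $gj/2<\kappa$, we get $\|x\|\geq\kappa/R$. Hence $\ell(x)=-\log|2\sin\pi x|$, and \eqref{C2} gives
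\[
\Ccal(R/gT,x)=\ell(x)+O(gT/\kappa).
\]
For $gj>\kappa$ we use the trivial bound $O(\log2m)$ for both $\Ccal$ and $\ell$, together with $\sum_{gj>\kappa}(gj)^{-2}\ll\kappa^{-1}\log\kappa$. By \eqref{collapse}, the second term of \eqref{Sigma} is then $P_e(\beta)/2\pi^2+O(\Ecal)$. We evaluate the first term by \eqref{C3}, using $(T/R)^{1/2}\leq\kappa^{-1/3}$ and $\sum_g\mu(g)g^{-2}\log g=\zeta'(2)/\zeta(2)^2$. By Proposition~\ref{rows}, the number of primitive admissible points with $\rho\leq R/T$ is
\begin{equation}\label{endcount}
\frac V{2\pi^2}\Bigl(\log\frac RT+\gamma-\frac{\zeta'(2)}{\zeta(2)}+P_e(\beta)+O(\Ecal)\Bigr).
\end{equation}
By Lemma~\ref{line}, only $O(V/T^2+1)=O(V\Ecal)$ points are counted at both ends.

\emph{The middle.} The remaining admissible points have $X,Y>1/T$ and lie in $B=[-5T,5T]^2$. Those belonging to $gL$ correspond bijectively to the points of the lattice $\Lambda_g=g\Lambda+\Z\vbf$ in
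\[
\Omega=\{X>1/T,\ Y>1/T,\ -1<Z\leq1,\ XY\leq Z^2+4/m\}.
\]
The lattice $\Lambda_g$ has covolume $8g^2/V$. By Mahler's transference theorem \cite[Chapter VIII]{Cas59}, $\Lambda$ contains three independent vectors of length $O(1/\kappa)$. So $\Lambda_g$ has a fundamental parallelepiped of diameter $O(g/\kappa)$. The set $\Omega$ is a box of diameter $O(T)$ with a convex subset removed, since $\{X,Y>0,\ XY>Z^2+4/m\}$ is convex. For $g\leq\kappa$, the $O(g/\kappa)$-neighbourhood of its boundary therefore has volume $O(T^2g/\kappa)$, and
\[
\#(\Lambda_g\cap\Omega)=\frac{V\vol(\Omega)}{8g^2}+O\Bigl(\frac{VT^2}{g\kappa}\Bigr).
\]

Let $(X_0,Y_0)$ be a nonzero point of $L$. The form $\frac V4(X_0Y-Y_0X)$ takes integer values on $\Lambda$, so $\max(|X_0|,|Y_0|)\geq4\kappa/V$. Hence $gL\cap B$ has $O(VT/g\kappa)$ nonzero points on $l_B$. Let $A_g$ be the number of admissible points of $gL$ outside $l_B$ with $X,Y>1/T$. We use the last two estimates for $g\leq\kappa$, and Lemma~\ref{line} for $g>\kappa$, to obtain
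\[
A_g-\frac{V\vol(\Omega)}{8g^2}\ll VT^2\min\Bigl(\frac1{g\kappa},\frac1{g^2}\Bigr).
\]
By M\"obius inversion, the middle contains $V\bigl(\frac{3}{4\pi^2}\vol(\Omega)+O(\Ecal)\bigr)$ primitive admissible points.

For $w>0$, the area of $\{X,Y>1/T,\ XY\leq w\}$ is $w\log(wT^2)-w+O(T^{-2})$. Replacing $w=Z^2+4/m$ by $Z^2$ changes this by $O(m^{-1}\log2m)$. Thus
\[
\vol(\Omega)=\int_{-1}^1Z^2\bigl(\log(Z^2T^2)-1\bigr)\,dZ+O(\Ecal)=\frac23\Bigl(2\log T-\frac53\Bigr)+O(\Ecal).
\]
The middle therefore contributes $\frac V{2\pi^2}(2\log T-\frac53+O(\Ecal))$. Adding \eqref{endcount} for the two ends proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
We may assume that $dn$ is large and that $0\leq s<2dn$. Put $K=(dn)^{1/10}$. If $\varepsilon=1$ and $\kappa\geq K$, the formula follows from Proposition~\ref{second} and $N=W+1$. It suffices to show that at most $(dn)^{19/20+o(1)}$ values of $s$ remain.

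If $\varepsilon=2$, then either $\sigma^2\equiv\pm1\pmod{d\nu}$, or $\sigma=dp$ with $dp^2\equiv\pm1\pmod\nu$. This allows $(dn)^{o(1)}$ values of $s$. If $E>K$, then $s$ is a multiple of a divisor $h>\sqrt K/2$ of $d$, since $E\leq4h^2$. This allows at most $(dn)^{1+o(1)}K^{-1/2}$ values.

Suppose now that $E\leq K$ and $\kappa<K$. Choose a nonzero form
\[
\xi_1X+\xi_2Y+\xi_3Z=j_1r+j_2b+j_3c
\]
with $|\xi_i|<K$ and $j_i\in\Z$. Evaluate it on $\vbf$, on $\fbf$, and on the multiple $(4m,2ns,s^2)$ of $\fbf'$. We obtain three integers, not all zero:
\begin{gather*}
J=nj_2+sj_3=2\xi_3,\qquad j_3=4\xi_2/\sqrt E,\\
I=4mj_1+2nsj_2+s^2j_3=4\sqrt E\,\xi_1.
\end{gather*}
They satisfy
\[
j_3s^2-2Js+I=4mj_1\equiv0\pmod{2dn}.
\]
Since $|J|,|j_3|\leq4K$ and $|I|\leq4K^{3/2}$, there are $O(K^{7/2})$ possible congruences. Each has at most $K(dn)^{1/2+o(1)}$ solutions $s$:
\begin{itemize}
\item If $j_3\neq0$, then $(j_3s-J)^2\equiv J^2-Ij_3$. A residue has at most $(dn)^{1/2+o(1)}$ square roots modulo $2dn$, and each root gives at most $|j_3|$ values of $s$.
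\item If $j_3=0$ and $J\neq0$, there are at most $2|J|$ solutions.
\item If $j_3=J=0$, there are none, because $0<|I|<2dn$.
\end{itemize}
The total is at most $K^{9/2}(dn)^{1/2+o(1)}=(dn)^{19/20+o(1)}$.
\end{proof}

\section{Systems with few models}
In this section we prove Theorem~\ref{gap}. When $n=1$ we choose $s$ with $|s|\leq d$.

\subsection{At most two models}
Let $n=1$ and $|s|\leq2$, so that $\varepsilon=2$. If $s=0$, then $r'=k$ and $t=0$, and the only admissible point is $(r,k)=(1,1)$. Hence $N=1$. If $s\neq0$, then $r<r'$ means $k>0$. Here $Q=4dkr+s^2r^2$ and $t\leq|s|r$, so an admissible point with $k>0$ has $kr=1$. The point $(1,1)$ is admissible, and \eqref{half} gives $N=2$.

Let $n=1$ and $|s|\geq3$, so that $|\sigma|\geq2$. The points $(r,k)=(1,0)$ and $(1,1)$ are admissible. If $\varepsilon=1$, this gives $N\geq3$. If $\varepsilon=2$, then both points have $r'\geq p\sigma\geq2$ by \eqref{rprime}, and $N\geq3$ by \eqref{half}.

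Let $n\geq2$. There are $n$ integers $b$ with $-m<2dnb-s\leq m$, and $2dnb-s\neq0$ because $n\nmid s$. Each gives the two triples $(1,b,db^2)$ and $(1,b,db^2+1)$ in Theorem~\ref{exact}. So $W\geq4$ and $N\geq3$.

\begin{rem}\label{sharp}
For $n=s=1$ we have $N=2$, $R=d$ and $\alpha=\alpha'=1/2d$. Thus $\Delta\to2\log(\pi/2)$ as $d\to\infty$, and the term $O(1)$ in Theorem~\ref{main}(1) tends to $-2\log(\pi/2)\neq C$. An exceptional set is therefore necessary in part (2).
\end{rem}

\subsection{The remaining systems}
We have $-\log2\leq\ell\leq\log R$. So $P_e\leq\log R+O(1)$ for all $e$, and $\Delta\leq4\log m+O(1)$. With Theorem~\ref{main}(1) this gives the upper bound. For the lower bound we must show that
\begin{equation}\label{lower}
\Delta/\varepsilon\geq\tfrac12\log(dn^4)-O(1).
\end{equation}
Note that $R^2\geq dn^4/4$. If $n\geq2$, then $\Delta\geq2\log R-O(1)$, which proves \eqref{lower}.

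Let $n=1$ and $3\leq|s|\leq d$. Since $\ell(2x)\geq\ell(x)-\log2$, we have
\[
P_1(x)\geq-\ell(x)-\log2\geq\max(-\log R,\ \log\|x\|)-\log2.
\]
If $\delta\geq2$, then $\varepsilon=1$ and $\Delta\geq\log R-O(1)$, which proves \eqref{lower}.

Suppose that $\delta=1$. Here $q\geq2$, so we can choose $u$ with $0<|u|\leq q/2$. We have $R^2\geq dq/8$, $\|\alpha\|\geq|\sigma|/2d$ and $\|\alpha'\|=|u|/q$. Therefore
\[
\Delta\geq\log|\sigma u|-O(1).
\]
Now $\sigma u\equiv1\pmod q$, and $\sigma u\neq1$ because $|\sigma|\geq2$. Hence $|\sigma u|\geq\max(h,q-1)$. As $hq\geq d$, we have $\max(h,q)\geq\sqrt d$. If $\varepsilon=2$, then $h\in\{1,d\}$ and $\max(h,q)\geq d$. This proves \eqref{lower} in both cases.

The following families attain the bounds, and complete the proof of Theorem~\ref{gap}.
\begin{itemize}
\item Take $n\geq2$ and $s=d\equiv1\pmod{2n}$. Then $\varepsilon=2$, $E=d$ and $\alpha=\alpha'=1/2n$, so $\Delta=\log(dn^4)+O(1)$.
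\item Take $n=1$, $d=j^2+1$ and $s=2j$, with $j\geq2$. Then $\varepsilon=2$, $R=d/2$ and $\alpha=-\alpha'=j/d$, so $\Delta=\log d+O(1)$.
\item Take $n=1$, $d=4j$ and $s=d+4$, with $j\geq3$ odd. Then $h=4$, $\varepsilon=\delta=1$, $R=j$ and $\alpha=\alpha'=\frac12+\frac1{2j}$, so $\Delta=4\log d+O(1)$.
\end{itemize}

\section{Rank two Beauville-Mukai systems}
We now prove Theorem~\ref{two}. Let $n=2$, and let $s$ be odd with $|s|\leq2d$. Then $\sigma=s$, $q=4d/h$, $E=h\delta\leq d$ and $R\geq q$. Theorem~\ref{main}(1) becomes $N=\frac{4d}{\pi^2\varepsilon}\Delta+O(d)$, where
\begin{equation}\label{Dtwo}
\Delta=\log\frac{d^2}{E}+\log\frac{d}{|s|}+O(1)+\begin{cases}\log(1/\|\alpha'\|)&\text{if }\delta=1,\\ 0&\text{if }\delta>1.\end{cases}
\end{equation}

\subsection{The system $M(0,2,-1)$}
Here $\varepsilon=2$, $E=1$ and $r'=8dk+r$, and $t$ is the distance from $4dk+r$ to $8d\Z$. By \eqref{half}, $N-1$ is the number of coprime pairs $r,k\geq1$ with
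\[
8dkr+r^2\leq t^2+16d.
\]
If $k$ is even or $r>4d$, then $t\leq r$, which forces $kr\leq2$. This leaves only $(r,k)=(1,2)$, which is admissible. If $k=2j-1$ and $r\leq4d$, then $t=4d-r$, and the inequality becomes $rj\leq d+1$. The latter inequality implies $r\leq4d$. This proves the exact formula in (1). The asymptotic formula follows from \eqref{Dtwo}, which gives $\Delta=4\log d+O(1)$.

\begin{exmp}
The count depends on $s$ already for quartic surfaces. For $d=2$ and $s=3$ we have $\varepsilon=2$ and $r'=16k+9r$. The primitive admissible points with $r<r'$ are
\[
(r,r')=(1,9),\ (1,25),\ (1,41),\ (1,57),\ (3,11).
\]
Hence $N(2,2,3)=6$, whereas $N(2,2,-1)=7$.
\end{exmp}

\subsection{The limit points}
We must find the limit points of $4\Delta/(\varepsilon\log d)$. There are three cases.

If $\varepsilon=2$ and $h=d$, then $q=4$ and $\Delta=\log d+O(1)$, so the limit is $2$. This occurs for $s=d$ odd.

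If $\varepsilon=2$ and $h=1$, then $E=1$, and $\Delta$ lies between $2\log d$ and $4\log d$ up to $O(1)$. The limit points lie in $[4,8]$.

If $\varepsilon=1$, then $\log d-O(1)\leq\Delta\leq3\log d+O(1)$. The lower bound is clear from \eqref{Dtwo}, and so is the upper bound when $\delta>1$. When $\delta=1$, write $\|\alpha'\|=|u|/q$ with $su\equiv1\pmod q$. Since $\varepsilon=1$ we have $s\neq\pm1$, so $|su|\geq q-1$. Thus $|s|\,\|\alpha'\|\geq3/4$, which gives the upper bound. The limit points lie in $[4,12]$.

Finally, take $d=3^a$ and $s=3^b$ with $0<b<a$. Then $\delta>1$ and $\varepsilon=1$, and
\[
\Delta=\bigl(3a-b-\min(a,2b)\bigr)\log3+O(1).
\]
Letting $b/a$ tend to the points of $[0,1]$ gives every limit in $[4,12]$. This proves (2).

\subsection{The limit law}
Let $s$ be prime to $4d$, with inverse $\bar s$ modulo $4d$. Then $E=\delta=1$ and $R=q=4d$, so
\[
\Delta=2\log(4d)-\log\Bigl|4\sin\frac{\pi s}{4d}\,\sin\frac{\pi\bar s}{4d}\Bigr|.
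\]
By Theorem~\ref{main}(2), $\pi^2N/4d=\Delta+C+o(1)$ for all but $o(\varphi(4d))$ of these $s$. For fixed integers $(a,b)\neq(0,0)$, the Kloosterman sum $\sum_s\exp(2\pi\sqrt{-1}\,(as+b\bar s)/4d)$ has absolute value at most $d^{1/2+o(1)}$ \cite[Corollary 11.12]{IK04}. By Weyl's criterion, the pairs $(s/4d,\bar s/4d)$ become equidistributed in $(\R/\Z)^2$. The function $\log|4\sin\pi x\sin\pi x'|$ is continuous outside a set of measure zero, and (3) follows. This completes the proof of Theorem~\ref{two}.

\begin{thebibliography}{ADM16}

\bibitem[ADM16]{ADM16} N. Addington, W. Donovan and C. Meachan, \emph{Moduli spaces of torsion sheaves on K3 surfaces and derived equivalences}, J. Lond. Math. Soc. (2) \textbf{93} (2016); arXiv:1507.02597.

\bibitem[Bay18]{Bay18} A. Bayer, \emph{Wall-crossing implies Brill-Noether: applications of stability conditions on surfaces}, Proc. Sympos. Pure Math. \textbf{97.1}, Amer. Math. Soc., 2018.

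\bibitem[BHT15]{BHT15} A. Bayer, B. Hassett and Y. Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015).

\bibitem[BM14a]{BM14a} A. Bayer and E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[BM14b]{BM14b} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

\bibitem[Bea91]{Bea91} A. Beauville, \emph{Syst\`emes hamiltoniens compl\`etement int\'egrables associ\'es aux surfaces K3}, Sympos. Math. XXXII, Academic Press, 1991.

\bibitem[BC22]{BC22} P. Beri and A. Cattaneo, \emph{On birational transformations of Hilbert schemes of points on K3 surfaces}, Math. Z. \textbf{301} (2022); arXiv:2005.05187.

\bibitem[Cas59]{Cas59} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

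\bibitem[Hel22]{Hel22} I. Hellmann, \emph{Birational geometry of the Mukai system of rank two and genus two}, Doc. Math. \textbf{27} (2022); arXiv:2009.00489.

\bibitem[Huy16]{Huy16} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[Mar11]{Mar11} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer Proc. Math. \textbf{8}, 2011; arXiv:1101.4606.

\bibitem[MM24]{MM24} D. Mattei and R. Meinsma, \emph{Obstruction classes for moduli spaces of sheaves and Lagrangian fibrations}, arXiv:2404.16652.

\bibitem[Muk84]{Muk84} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984).

\bibitem[QS22a]{QS1} X. Qin and J. Sawon, \emph{Birational geometry of Beauville-Mukai systems I: the rank three and genus two case}, arXiv:2207.12603.

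\bibitem[QS22b]{QS2} X. Qin and J. Sawon, \emph{Birational geometry of Beauville-Mukai systems II: general theory in low ranks}, arXiv:2207.12608.

\bibitem[QS22c]{QS3} X. Qin and J. Sawon, \emph{Birational geometry of Beauville-Mukai systems III: asymptotic behavior}, arXiv:2210.03095.

\bibitem[Yos01]{Yos01} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. \textbf{321} (2001).

\end{thebibliography}

\end{document}
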